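\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Exact phase transition of a black hole remnant\\[1mm] with generalized uncertainty principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf Abstract}
\vspace{3mm}
We consider a Schwarzschild black hole in an isothermal cavity, subject to a generalized uncertainty principle (GUP) $\Delta x\Delta p\ge f(\Delta p)$ with a minimal length. For every convex $f$ without a hard momentum cutoff, and every cavity larger than the remnant, we prove that the remnant turns into a stable large black hole through exactly one phase transition, which is of first order. The coexistence curve is found in closed parametric form, and it determines the GUP through an explicit inversion formula. We also obtain optimal bounds on the transition temperature. If hot flat space is admitted and the remnant has positive entropy, there is a unique triple point.

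\section{Introduction}

The Hawking temperature $T_H=1/8\pi M$ of an evaporating black hole grows without bound~\cite{Haw}, so the semiclassical picture cannot describe the end of the evaporation. The generalized uncertainty principle (GUP)~\cite{Mag,KMM} offers a simple model of this stage. Adler, Chen and Santiago~\cite{ACS} argued that its minimal length stops the evaporation at a Planck-size remnant. The black hole modified in this way is the UV system of this paper.

Large black holes pose a different problem. The black hole nucleated from hot flat space by the Gross-Perry-Yaffe process~\cite{GPY} has negative heat capacity. York~\cite{York} showed that a cavity of radius $R$ supplies a stable branch. In this IR system there is a transition of the Hawking-Page type~\cite{HP} at $T=27/32\pi R$, from hot flat space to a black hole of mass $4R/9$.

Myung, Kim and Park~\cite{MKP} observed that the minimal length cuts the path from flat space to the black hole. They asked whether the remnant makes a transition to a large black hole instead. They joined the UV and IR systems by geometric means and reported that this did not yield the transition. Kim, Son and Yoon~\cite{KSY} then applied the Tolman law to the GUP temperature, and found that the unstable black hole may decay to either the minimal or a large black hole. Cavities were studied further for the GUP in~\cite{SN} and for other modified temperatures in~\cite{GK,EGK}. The work closest to ours is that of Feng, Zhou and Zhou~\cite{FZZ}. For the quadratic GUP at $R=10$, their plots of the free energy show a transition from the ``hot curved space'' of the remnant to the large black hole. They also report further transitions and a critical value of the GUP parameter. Thus the local quantities used below, and the appearance of a transition in examples, are known. To our knowledge, neither a general proof nor the coexistence curve has been given, even for the quadratic GUP.

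Here we solve the problem for all convex GUPs and all cavity radii at once. The key observation is that the phase structure is controlled by the convexity of the \emph{square} of the UV temperature as a function of the mass. This gives the existence, uniqueness and order of the transition, and it excludes a critical point. We then find the exact coexistence curve~(\ref{curve}), its inversion~(\ref{inverse}), and the optimal bounds~(\ref{bounds}). For $R\ge4$ we also establish the transition with the alternative entropy proposed in~\cite{MKP}.

Section 2 sets up the UV system for a general GUP. In section 3 we place it in a cavity and prove that the transition occurs. The coexistence curve is derived in section 4, and section 5 treats the bounds and the limit of a large cavity. Section 6 discusses the scope of the results.

\section{Convex GUP and UV system}

In Planck units, consider
\begin{equation}\label{gup}
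\Delta x\,\Delta p\ge f(\Delta p),\qquad f(0)=1,\qquad r_0\equiv\inf_p\frac{f(p)}{p}>0 .
\end{equation}
We assume that $f$ is convex and continuously differentiable on $0\le p<p_{max}$, where $p_{max}\le\infty$, and we write $a=f'(0)$. The number $r_0$ is the minimal length. We call the GUP \emph{regular} if $p_{max}=\infty$ or if $f$ diverges at $p_{max}$. Otherwise it has a hard momentum cutoff. The regular class contains the forms
\begin{equation}
1+p^2,\qquad \sqrt{1+p^2},\qquad e^{p^2},\qquad \frac{1}{1-p^2},\qquad 1-2p+4p^2
\end{equation}
associated with Refs.~\cite{KMM}, \cite{Mag}, \cite{Nou}, \cite{Ped} and \cite{ADV}, respectively, with any rescaling of $p$. Convex deformations of the commutator were studied in~\cite{Abd}.

As in~\cite{ACS,MKP}, the UV temperature is defined by saturating~(\ref{gup}) with $\Delta x=r\equiv2M$ and setting $T_{UV}=\Delta p/4\pi$. In terms of $\lambda=1/p$, saturation reads
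\begin{equation}
r=h(\lambda)\equiv\lambda f(1/\lambda),\qquad h'(\lambda)=f(p)-pf'(p).
\end{equation}
The last expression is the intercept of the tangent to $f$ at $p$. By convexity it is nonincreasing in $p$. Hence $h'$ is nondecreasing in $\lambda$ and tends to $1$. Also $h-\lambda=(f(p)-1)/p\to a$ as $\lambda\to\infty$.

Let $\lambda_0\ge0$ be the infimum of the set where $h'>0$. Then $h$ maps $(\lambda_0,\infty)$ increasingly onto $(r_0,\infty)$. This is the physical branch, on which $T_{UV}/T_H\to1$ at large mass. The inverse function $\lambda(r)$ is concave, with $\lambda'\ge1$ and $\lambda'\to1$ at infinity. Thus $\lambda-r$ is nondecreasing with limit $-a$, and
\begin{equation}\label{sandwich}
\lambda_0+r-r_0\le\lambda(r)\le r-a .
\end{equation}
The temperature and the entropy obtained from $dM=T_{UV}dS$ are
\begin{equation}\label{TS}
T_{UV}=\frac{1}{4\pi\lambda(r)},\qquad S=S_0+\sigma(r),\qquad \sigma(r)=2\pi\int_{r_0}^r\lambda(r')\,dr' .
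\end{equation}
The remnant is the state $r=r_0$. Its entropy $S_0$ is left free. For the quadratic GUP $f=1+p^2$ we have $r_0=2$, $\lambda_0=1$, $a=0$, and
\begin{equation}\label{quad}
\lambda=M+\sqrt{M^2-1},\qquad \sigma=\pi(\lambda^2-1-2\ln\lambda).
\end{equation}

Now introduce
\begin{equation}
\Theta(r)=T_{UV}^2,\qquad \rho(r)=r-\frac{\Theta}{\Theta'}=r+\frac{\lambda}{2\lambda'}>r .
\end{equation}
Since $\lambda$ is concave and strictly increasing, $\Theta$ is strictly convex and strictly decreasing. The tangent to $\Theta$ at $r$ vanishes at $\rho(r)$. For $r<r'$, strict convexity puts the tangent at $r'$ above the tangent at $r$ everywhere to the right of $r'$. Therefore the continuous function $\rho$ increases strictly, from $R_0\equiv\rho(r_0^+)$ to infinity.

For a regular GUP there are two possibilities. Either $\lambda_0=0$, or $\lambda_0$ is an interior minimum of $h$, in which case $\lambda'(r_0^+)=\infty$. In both cases $\lambda/\lambda'\to0$ at the remnant, so
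\begin{equation}\label{R0}
R_0=r_0\qquad\mbox{for every regular GUP}.
\end{equation}

\section{UV-IR system: black hole remnant in a cavity}

We enclose the black hole in a cavity of radius $R>r_0$ whose wall is held at temperature $T$. Put $y=\sqrt{1-r/R}$ and $y_0=\sqrt{1-r_0/R}$. The Tolman law and the first law $dE=T_{loc}dS$ at fixed $R$ give~\cite{York,GK,FZZ}
\begin{equation}\label{local}
T_{loc}=\frac{T_{UV}}{y},\qquad E=R(1-y).
\end{equation}
The additive constant in $E$ is York's. We note that the geometric mean of~\cite{MKP} carries the factor $y^{-1/2}$ in place of $y^{-1}$. This is why its minimum was displaced from $M\simeq R/3$ to $M\simeq2R/5$.

With $E_0=E(r_0)$, the energy above the remnant is
\begin{equation}\label{eps}
\varepsilon=E-E_0=R(y_0-y)=\frac{r-r_0}{y_0+y}.
\end{equation}
The equilibrium phase is the global minimum of the off-shell free energy $F=E-TS$ on $r_0\le r\le R$. The end point $r_0$ must be included, since it can be a minimum without being stationary. Differentiation gives
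\begin{equation}\label{deriv}
\frac{\partial F}{\partial r}=(T_{loc}-T)\,S',\qquad
\frac{\partial T_{loc}^2}{\partial r}=\frac{R\,|\Theta'|}{(R-r)^2}\,\big[\rho(r)-R\big].
\end{equation}

Let $R>R_0$, and let $r_m\in(r_0,R)$ be the unique solution of $\rho(r_m)=R$. By~(\ref{deriv}), $T_{loc}$ falls strictly from $T_+\equiv T_{loc}(r_0^+)\le\infty$ to $T_-\equiv T_{loc}(r_m)$. It then rises strictly to infinity. Since $S'>0$, there are three regimes.

(i) For $T\le T_-$, $F$ is strictly increasing and the remnant is the only minimum.

(ii) For $T_-<T<T_+$, the equation $T_{loc}=T$ has two roots $r_u<r_m<r_s$. The remnant and the large black hole $r_s$ are local minima, separated by a maximum at $r_u$.

(iii) For $T\ge T_+$, $F$ decreases all the way from $r_0$ to $r_s$, which is the only minimum.

To compare the two minima, we write for $T\ge T_-$
\begin{equation}
D(T)\equiv F(r_s)-F(r_0)=\min_{r_m\le r\le R}\big[\varepsilon(r)-T\sigma(r)\big].
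\end{equation}
On this interval $\sigma$ is bounded and $\sigma\ge\sigma(r_m)>0$. Thus $D$ is continuous, strictly decreasing, and tends to $-\infty$. It is positive at $T_-$ by (i), and negative at $T_+$ by (iii) if $T_+$ is finite. Hence it has exactly one zero $T_c$, and $T_-<T_c<T_+$. Together with~(\ref{R0}), this proves our first result.

\medskip\noindent
\emph{For every regular convex GUP and every $R>r_0$ there is exactly one phase transition. The remnant is the unique equilibrium phase for $T<T_c$, and the large black hole is the unique one for $T>T_c$. At $T_c$ the horizon jumps from $r_0$ to $r_c\equiv r_s(T_c)>r_m$, with latent heat $Q=\varepsilon(r_c)>0$. The large black hole has positive heat capacity $TS'/T_{loc}'$.}
\medskip

With a hard cutoff the same holds for $R>R_0$. If $r_0<R\le R_0$, then $T_{loc}$ is increasing, and the minimum leaves $r_0$ continuously at $T_c\equiv T_+$. In all cases $T_c$ is the highest temperature at which $\varepsilon-T\sigma\ge0$ for all $r$. That is,
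\begin{equation}\label{var}
\frac1{T_c}=\sup_{r_0<r\le R}\frac{\sigma}{\varepsilon}.
\end{equation}
In particular, $T_c$ does not depend on $S_0$.

The convexity of $\Theta$ is exactly the condition for this two-branch structure. Let $\Theta$ be any continuous, positive, strictly decreasing function on $(r_0,\infty)$. The condition $T_{loc}=T$ reads
\begin{equation}\label{line}
\Theta(r)=T^2(1-r/R),
\end{equation}
and every chord of the graph of $\Theta$ lies on a line of this form. So~(\ref{line}) has at most two roots for all $T$ and $R$ if and only if no three points of the graph are collinear. In that case the second divided difference never vanishes on the connected set of ordered triples, and it has a fixed sign. A concave, strictly decreasing function cannot stay positive on a half-line. Hence \emph{there are at most two on-shell black holes for all $T$ and $R$ if and only if $T_{UV}^2$ is strictly convex in $M$.}

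Critical points are equally easy to locate when $\Theta$ is twice differentiable. Where $T_{loc}'=0$, the identity $\Theta=y^2T_{loc}^2$ gives $(T_{loc}^2)''=\Theta''/y^2$. A point with $T_{loc}'=T_{loc}''=0$ therefore requires $\Theta''=0$. For a convex GUP this is impossible, because $\Theta''\propto3\lambda'^2-\lambda\lambda''>0$. Ref.~\cite{FZZ} quotes a critical value $|\beta_0|\approx20.7$ for $f=1+\beta_0p^2$ and $R=10$. We find no critical point at positive $\beta_0$. The first-order transition persists for all $0<\beta_0<25$, that is, until the remnant fills the cavity.

We now turn to the alternative entropy of~\cite{MKP}, which was derived for the quadratic GUP from a thermal energy $E_{UV}$ in place of $M$. With $M=\cosh u$ and $\lambda=e^u$, it reads
\begin{equation}
S_{UV}=4\pi(2\cosh^2u-\sinh u\cosh u-u),\qquad
\frac{dS_{UV}}{du}=8\pi\cosh u\,(2\sinh u-\cosh u).
\end{equation}
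The corresponding cavity energy is defined by $dE=T_{loc}dS_{UV}=dE_{UV}/y$. This entropy decreases up to $r_1=4/\sqrt3$, where $\lambda=\sqrt3$, and increases afterwards. Take $R\ge4$. Here $\rho=2M+\sqrt{M^2-1}$, so $\rho(r_1)=5/\sqrt3<R$. The proof above used only $S'>0$ and the shape of $T_{loc}$. It therefore gives exactly one first-order transition on $[r_1,R]$, with $r_1$ in the role of the remnant.

It remains to exclude the states $2\le r<r_1$. For such a state,
\[
S_{UV}(r_1)<S_{UV}(r)\le8\pi<4\pi\left(\tfrac{10}3-\ln3\right)=S_{UV}\left(\tfrac{10}{3}\right),
\]
so some $r'\in(r_1,10/3)$ has the same entropy as $r$. At the radius $10/3$ we have $\lambda=3$. The inequality $9(R-10/3)>3(R-r_1)$, valid for $R\ge4$, shows that $T_{loc}(10/3)<T_{loc}(r_1)$. Thus $T_{loc}$ is below $T_{loc}(r_1)$ on $(r_1,10/3]$ and above it on $[2,r_1)$. Integrating the first law from $r_1$ in both directions, we get
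\begin{equation}
E(r)-E(r_1)>T_{loc}(r_1)\big[S_{UV}(r)-S_{UV}(r_1)\big]>E(r')-E(r_1).
\end{equation}
So $F(r)>F(r')$ at every temperature. \emph{With the entropy of~\cite{MKP}, there is exactly one transition for each $R\ge4$, and it is of first order.} Its low-temperature phase is the Planck-size state $M=2/\sqrt3$. The states $1\le M<2/\sqrt3$, which have positive heat capacity in~\cite{MKP}, never dominate. From here on we use the entropy~(\ref{TS}).

\section{Coexistence curve and reconstruction of the GUP}

The coexistence conditions are $T_c=T_{loc}(r_c)$ and $\varepsilon(r_c)=T_c\,\sigma(r_c)$. They are in general transcendental in $r_c$, but they can be solved for $R$. Define a quantity of the UV system alone,
\begin{equation}\label{q}
q(r)=\frac{T_{UV}\,\sigma}{M-r_0/2}=\frac{1}{r-r_0}\int_{r_0}^r\frac{\lambda(r')}{\lambda(r)}\,dr',\qquad 0<q<1 .
\end{equation}
By~(\ref{eps}), the equation $\varepsilon=T_{loc}\sigma$ is equivalent to
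\begin{equation}\label{qz}
q=\frac{2z}{1+z},\qquad z\equiv\frac{y}{y_0}=\sqrt{\frac{R-r}{R-r_0}} .
\end{equation}
Solving for $R$, we obtain \emph{the exact coexistence curve}
\begin{equation}\label{curve}
R=r_c+\frac{(r_c-r_0)\,q(r_c)^2}{4\,[1-q(r_c)]},\qquad T_c=\frac{T_{UV}(r_c)}{\sqrt{1-r_c/R}} .
\end{equation}
Without the GUP one has $r_0=0$ and $q=1/2$, which gives York's value $R=9r_c/8$.

Every $r_c>r_0$ gives a true transition point. Indeed, define $R$ and $T$ by~(\ref{curve}). Then $F$ is stationary at $r_c$ and $F(r_c)=F(r_0)$. By Rolle's theorem there is another stationary point between them. So $R>R_0$, we are in regime (ii), $r_c$ is the larger root, and $D(T)=0$. It follows that $r_c\mapsto R$ is a continuous bijection from $(r_0,\infty)$ onto $(R_0,\infty)$. It is increasing because $R>r_c$, and its inverse $r_c(R)$ is continuous.

For the quadratic GUP, substitution of~(\ref{quad}) gives an elementary answer to the question of~\cite{MKP}. With $N=\lambda^2-1-2\ln\lambda$ and $K=\lambda^2-4\lambda+3+2\ln\lambda$, one has $q=N/[2(\lambda-1)^2]$ and $1-q=K/[2(\lambda-1)^2]$. Therefore
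\begin{equation}\label{curvequad}
2M_c=\lambda+\frac1\lambda,\qquad R=2M_c+\frac{N^2}{8\lambda K},\qquad
T_c=\frac{1}{2\pi N}\sqrt{\frac{2RK}{\lambda}},\qquad 1<\lambda<\infty .
\end{equation}
The cavity $R=100$ considered there corresponds to $\lambda\simeq88.46$, so $M_c\simeq44.2$ and $T_c\simeq0.00265$.

Next we find the slope of the curve. Let $\tau(r,R)=\varepsilon/\sigma$, whose minimum over $r$ is $T_c(R)$. For $R'$ near $R$,
\[
\tau(r_c(R'),R')-\tau(r_c(R'),R)\le T_c(R')-T_c(R)\le\tau(r_c(R),R')-\tau(r_c(R),R).
\]
Since $r_c(R)$ is continuous, $T_c$ is differentiable and $dT_c/dR=\partial_R\tau$ at $r_c$. Using~(\ref{eps}) and $R\,\partial_Ry=(1-y^2)/2y$, we arrive at the Clausius-Clapeyron relation
\begin{equation}\label{CC}
\nu\equiv-\frac{d\ln T_c}{d\ln R}=\frac12\left(\frac{1}{y_0y_c}-1\right)>0,\qquad y_c=\sqrt{1-r_c/R}.
\end{equation}
A larger cavity thus always has a lower transition temperature.

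This relation can be read backwards. It gives $y_c$ in terms of the slope, and then $T_{UV}(r_c)=y_cT_c$. Recalling that $p=4\pi T_{UV}$ and $f(p)=pr$, we find
\begin{equation}\label{inverse}
y_c=\frac{1}{(1+2\nu)\sqrt{1-r_0/R}},\qquad p=4\pi y_cT_c,\qquad f(p)=pR\,(1-y_c^2).
\end{equation}
As $R$ runs over $(R_0,\infty)$, the radius $r_c$ takes every value above $r_0$. Hence \emph{the function $T_c(R)$ and the minimal length determine $f$ on its whole physical branch.} For a regular GUP, $r_0$ is the radius at which the curve ends, so the curve alone suffices.

So far flat space has been excluded, because the GUP separates it from the black holes. Suppose that it is admitted as an isolated state with $F=0$. Take a regular GUP and $S_0\ge0$. The lowest black hole free energy equals $E_0-TS_0$ for $T\le T_c$, and it decreases strictly to $-\infty$ afterwards. So the remnant dominates in some range of $T$ exactly when $S_0T_c>E_0$. From $E_0=r_0/(1+y_0)$ and~(\ref{CC}),
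\begin{equation}
\frac{d\ln(T_c/E_0)}{d\ln R}=-\frac{1-y_c}{2y_0y_c}<0 .
\end{equation}
The energy $E_0$ stays between $r_0/2$ and $r_0$. As $R\to r_0$, we have $T_c\ge T_{UV}(R)/y_0\to\infty$. As $R\to\infty$, the choice $r=R$ in~(\ref{var}) and the bound~(\ref{sandwich}) give $T_c\le R/[\pi(R-r_0)^2]\to0$.

Therefore \emph{for each $S_0>0$ there is exactly one triple point}, at the radius $R_3$ where $S_0T_c=E_0$. For $R<R_3$, heating leads from flat space to the remnant at $T=E_0/S_0$, and then to the large black hole at $T_c$. For $R>R_3$, or if $S_0=0$, flat space passes directly to the large black hole at a temperature above $T_c$. In that case $T_c$ marks a transition between metastable phases.

\section{Universal bounds and large cavity limit}

The variational formula~(\ref{var}) allows us to compare different GUPs. Put $L=R-r_0$, so that $r-r_0=L(1-z^2)$ and $\varepsilon=L(1-z)/y_0$. For the linear function $\lambda=\kappa L+r-r_0$ with $\kappa\ge0$, we find
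\begin{equation}\label{lin}
\frac{\sigma}{\varepsilon}=\pi Ly_0\,(1+z)(1+2\kappa-z^2).
\end{equation}
The $z$ derivative has the sign of $1+2\kappa-2z-3z^2$, whose positive root is
\[
\zeta(\kappa)=\frac{\sqrt{4+6\kappa}-1}{3}.
\]
The maximum of~(\ref{lin}) over $0\le z\le1$ is thus $\pi Ly_0W(\kappa)$, where
\begin{equation}
W(\kappa)=2\zeta(1+\zeta)^2\quad(\kappa\le2),\qquad W(\kappa)=4\kappa\quad(\kappa\ge2).
\end{equation}
Inserting~(\ref{sandwich}) into~(\ref{var}), we obtain, \emph{for every convex GUP and every $R>r_0$,}
\begin{equation}\label{bounds}
\pi Ly_0\,W\!\left(\frac{\lambda_0}{L}\right)\le\frac1{T_c}\le\pi Ly_0\,W\!\left(\frac{r_0-a}{L}\right).
\end{equation}
Both inequalities become equalities for $f=1+ap$ with $p_{max}=1/(r_0-a)$, for which $\lambda=r-a$. So the left bound is optimal for given $(r_0,\lambda_0)$, and the right bound is optimal for given $(r_0,a)$. Since $W\ge W(0)=32/27$, the minimal length alone implies
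\begin{equation}
T_c\le\frac{27}{32\pi R}\left(1-\frac{r_0}{R}\right)^{-3/2},
\end{equation}
with equality for the regular GUP $f=1+r_0p$.

The size of the jump is constrained as well. Let $R>R_0$ and $\kappa=(r_0-a)/L$. Since $\lambda$ is concave and nonnegative, $q\ge1/2$. By~(\ref{sandwich}) and $\lambda'\ge1$, the ratio $\lambda/(r-a)$ is nondecreasing. Using $\lambda(r')/\lambda(r)\le(r'-a)/(r-a)$ in~(\ref{q}), we get
\[
1-q\ge\frac{1-z^2}{2(\kappa+1-z^2)} .
\]
At coexistence, (\ref{qz}) turns these two inequalities into $z\ge1/3$ and $3z^2+2z\le1+2\kappa$. In other words,
\begin{equation}\label{zbounds}
\frac13\le\sqrt{\frac{R-r_c}{R-r_0}}\le\zeta\!\left(\frac{r_0-a}{L}\right).
\end{equation}

Now let $R\to\infty$ with $f$ fixed. Eq.~(\ref{zbounds}) gives $M_c=4R/9+O(1)$ and $Q=2R/3+O(1)$. Because $r-a-\lambda\to0$, the entropy $\sigma$ differs from that of the model $\lambda=r-a$ by $o(R)$, uniformly for $r\le R$. At the maximizer of that model, $\varepsilon\sim2R/3$. Evaluating~(\ref{var}) there shows that $1/T_c$ is within $o(1)$ of the right bound in~(\ref{bounds}). With $W=32/27+8\kappa/3+O(\kappa^2)$, this yields
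\begin{equation}\label{asym}
T_c=\frac{27}{32\pi R}\left[1-\frac{3(r_0-3a)}{4R}+o\!\left(\frac1R\right)\right].
\end{equation}
Even for $a=0$, York's temperature is shifted at first order in the minimal length. In that case the shift is negative and comes from the rest energy of the remnant.

At finite $R$, fluctuations round off the jump. We show that the transition becomes sharp in a large cavity. In the spirit of Whiting and York~\cite{WY}, we use a reduced partition function, here with the uniform measure in energy:
\begin{equation}
Z=\int_0^{Ry_0}d\varepsilon\;e^{\sigma-\beta\varepsilon}.
\end{equation}
Let $\beta_c=1/T_c$, fix a real number $t$, and set
\begin{equation}\label{window}
\beta=\beta_c+\delta,\qquad \delta=\frac{\ln(\sqrt3\,\beta_c/2)-t}{Q}=O\!\left(\frac{\ln R}{R}\right).
\end{equation}
The function $G(\varepsilon)=\sigma-\beta_c\varepsilon$ satisfies $G(0)=G(Q)=G'(Q)=0$. For $\varepsilon=vR$ we have $r/R=v(2-v)+O(1/R)$, and~(\ref{sandwich}) gives $\sigma=\pi r^2+O(R)$. Hence, uniformly in $v$,
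\begin{equation}
G/R^2=-\pi v\left(v-\tfrac23\right)^2\left(\tfrac83-v\right)+O(1/R).
\end{equation}
For a small fixed $\eta>0$, the region outside the intervals $\varepsilon\le\eta R$ and $|\varepsilon-Q|\le\eta R$ contributes $O(e^{-cR^2})$ to $Z$, with $c>0$.

On the first interval, $d\sigma/d\varepsilon=4\pi\lambda y\le8\pi\eta R+O(1)\le\beta/2$. With $w=\beta\varepsilon$, the integrand is bounded by $e^{-w/2}$ and tends to $e^{-w}$. By dominated convergence, this interval contributes $[1+o(1)]/\beta_c$.

On the second interval, $G''=4\pi(2\lambda'y^2-\lambda/R)=-8\pi/3+O(\eta)+o(1)$. We bound $G$ above and below by parabolas centered at $Q$ and use $\delta\to0$. The contribution is $(\sqrt3/2)e^{-\delta Q}=e^t/\beta_c$, up to a factor $1+O(\eta)+o(1)$.

Letting $R\to\infty$ and then $\eta\to0$, we conclude that $E/R$ concentrates on the two values $0$ and $2/3$, with probabilities
\begin{equation}
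P_{rem}=\frac{1}{1+e^{t}},\qquad P_{large}=\frac{e^t}{1+e^{t}} .
\end{equation}
This is the two-phase law familiar from ordinary first-order transitions~\cite{BK}, and it holds for every convex GUP. By~(\ref{window}), the relative width of the transition in temperature is $O(R^{-2})$. Its center moves by a relative amount $O(R^{-2}\ln R)$, which does not affect~(\ref{asym}).

\section{Discussion and Summary}

The transition was not found in~\cite{MKP} because the geometric mean violates the Tolman law. Once that law is imposed and the remnant is treated as an end point of the off-shell free energy, the transition follows from the convexity of $T_{UV}^2$. The remnant is then stable at low temperature because $\partial F/\partial r>0$ at $r_0$, and no positive heat capacity is needed.

The argument is not tied to four dimensions. In $d\ge4$ dimensions put $x=r^{d-3}$ and $X=R^{d-3}$, and keep the identifications $\Delta x=r$ and $T_{UV}\propto\Delta p$. The mass is proportional to $x$, and the redshift factor is $\sqrt{1-x/X}$. The function $\lambda(x^{1/(d-3)})$ is again concave and increasing, and~(\ref{R0}) is unchanged. The existence and uniqueness of the first-order transition and the curve~(\ref{curve}) therefore hold with $(r,r_0,R)$ replaced by $(x,r_0^{d-3},X)$, where $q$ is the average in~(\ref{q}) taken over $x$.

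Our results are exact statements about the usual GUP model. Its temperature is a phenomenological input, the geometry at the wall is Schwarzschild, and the free energy of the radiation is neglected. For a cavity of Planck size these assumptions may need corrections from a full theory. We have also not computed the rate at which the barrier at $r_u$ is crossed.

To summarize, every regular convex GUP gives exactly one transition from the remnant to a large black hole, in every cavity larger than the remnant. It is always of first order, lies on the curve~(\ref{curve}), and obeys the optimal bounds~(\ref{bounds}). Conversely, the dependence of the transition temperature on the cavity radius determines the physical branch of the GUP through~(\ref{inverse}).

\end{document}
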